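\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Graph braid groups and surface relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every graph braid group has a presentation on the fewest possible generators in which each relator comes from one of four closed surfaces: a torus spanned by two disjoint motions, or the configuration space of two points on $K_5$, two points on $K_{3,3}$, or three points on $\Theta_4$. From this we prove the conjecture of Ko and Park on full graph braid groups related only by commutators, and we classify all such groups. We then compute, for every graph and every braid index, the least number of relators that are not commutators.
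\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and connected and have at least one edge. Loops and multiple edges are allowed. For $n\ge2$, the {\em graph $n$-braid group} $B_n\Gamma$ is the fundamental group of the space of $n$-element subsets of a graph $\Gamma$. This configuration space is aspherical \cite{Ab,Sw}. We write $\Theta_m$ for the graph made of two vertices and $m$ edges joining them, and containment of graphs is understood up to homeomorphism.

Braids on disjoint subgraphs commute, and a basic problem is to decide how far such commutations account for the relations in $B_n\Gamma$. The strongest answer, that $B_n\Gamma$ is a right-angled Artin group, is rarely true; see \cite{KKP} for $n\ge5$ and \cite{KLP} for $n=4$. Ko and Park \cite{KP} therefore studied {\em simple-commutator-related} groups, which have a presentation in which every relator is a commutator of two words. They showed that $H_1(B_n\Gamma)$ has torsion exactly when $\Gamma$ is non-planar, so only planar graphs can qualify. For planar $\Gamma$ they proved that $B_2\Gamma$ is simple-commutator-related, as Farley and Sabalka \cite{FS} had conjectured. For $n\ge3$ they conjectured the same for all planar graphs that do not contain $\Theta_4$. Ko, La and Park \cite{KLP} proved this for graphs that do not contain $\Theta_3$.

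Three small examples show that commutations are not the only relations. The groups $B_2K_{3,3}$ and $B_2K_5$ are non-orientable surface groups of genus $5$ and $7$ \cite{Ab}, and $B_3\Theta_4$ is an orientable surface group of genus $3$ (see \cite{AK}). Our first theorem says that these three account for all the other relations.

A map of a closed surface into the configuration space gives a relator: in the standard relator of the surface, replace each generator by a word representing its image. We call the relator
\begin{itemize}
\item {\em toric}, of the form $[w_1,w_2]$, if the surface is a torus spanned by two braids on disjoint subgraphs of a subdivision of $\Gamma$;
\item {\em theta}, of the form $[w_1,w_2][w_3,w_4][w_5,w_6]$, if it comes from three points on a copy of $\Theta_4$ in $\Gamma$;
\item {\em Kuratowski}, of the form $w_1^2\cdots w_g^2$ with $g=5$ or $7$, if it comes from two points on a $K_{3,3}$ or $K_5$ minor of $\Gamma$.
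\end{itemize}
The maps are described in \S\ref{ss:model}.

For distinct vertices $u,v$, a {\em bridge} of $\{u,v\}$ is a component of the space $\Gamma-\{u,v\}$. It is {\em full} if its closure contains both $u$ and $v$. Let $\mu(u,v)$ be the number of full bridges, and put
$$\theta_2(\Gamma)=0,\qquad \theta_n(\Gamma)=\sum_{\{u,v\}}\binom{\mu(u,v)-1}{3}\quad(n\ge3).$$

\begin{thm}\label{thm:surfaces}
For every graph $\Gamma$ and every $n\ge2$, the group $B_n\Gamma$ has a finite presentation with $\dim H_1(B_n\Gamma;\Z_2)$ generators in which every relator is toric, theta or Kuratowski. Exactly $\theta_n(\Gamma)$ of the relators are theta relators, and none is Kuratowski if $\Gamma$ is planar.
\end{thm}

No generating set can be smaller, so the theorem also determines the rank of every graph braid group. It leads to the following classification.

\begin{thm}\label{thm:SCR}
The group $B_n\Gamma$ is simple-commutator-related if and only if $\Gamma$ is planar and either $n=2$ or no pair of vertices has four or more full bridges. In that case it has a presentation with only toric relators.
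\end{thm}

In particular the conjecture of Ko and Park on $B_n\Gamma$ is true. Its converse, which is recorded as known in the introduction of \cite{KLP}, is false. For example, $K_5$ minus an edge contains $\Theta_4$, but it is planar, simple and 3-connected, and Theorem~\ref{thm:SCR} applies to every such graph. Thus the property cannot be characterized by forbidden subgraphs.

We can also measure its failure exactly. Suppose that $\Gamma=\Gamma_1\cup\Gamma_2$, where $\Omega=\Gamma_1\cap\Gamma_2$ consists of one, two or three vertices and the space $\Gamma_1-\Omega$ is connected. Suppose that each $\Gamma_i$ properly contains a tree $\tau_i$ whose set of leaves is $\Omega$, so that $\tau_i$ is a point, an arc or a tripod. To {\em split} $\Gamma$ is to replace it by the two smaller graphs $\Gamma_1\cup\tau_2$ and $\tau_1\cup\Gamma_2$. We shall see that repeated splitting leads to graphs that, up to homeomorphism, are
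\begin{itemize}
\item[(K1)] planar; or
\item[(K2)] $K_{3,m}$ with $m\ge3$, possibly with edges added within the part of size three, but with no multiple edges; or
\item[(K3)] non-planar and internally 4-connected.
\end{itemize}
Here {\em internally 4-connected} means simple, 3-connected, and such that every 3-vertex cut leaves two components and consists of the pairwise non-adjacent neighbours of a vertex of degree three. Give the three types the weights $0$, $\binom{m-1}2$ and $1$, and let $\kappa(\Gamma)$ be the total weight of the pieces. It does not depend on the choices made.

\begin{thm}\label{thm:count}
The least number of relators that are not commutators in a presentation of $B_n\Gamma$ is $\kappa(\Gamma)+\theta_n(\Gamma)$. It is attained by a finite presentation with $\dim H_1(B_n\Gamma;\Z_2)$ generators whose relators are commutators, $\kappa(\Gamma)$ Kuratowski relators and $\theta_n(\Gamma)$ theta relators.
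\end{thm}

For instance, the least number is $1$ for $K_m$ with $m\ge5$, it is $\binom{m-1}2$ for $K_{3,m}$, and it is $\binom{m-1}3$ for $\Theta_m$ when $n\ge3$. For non-planar graphs we do not claim that the commutators in Theorem~\ref{thm:count} are toric. We do not minimize the number of commutators, and we do not treat pure braid groups, which also figure in the conjecture of \cite{KP}.

The closest earlier result is due to An and Knudsen \cite{AK}. They proved that for planar $\Gamma$ the group $H_2(B_n\Gamma)$ is generated by tori and classes coming from $\Theta_4$, which is a homological consequence of Theorem~\ref{thm:surfaces}. Together with the presentations in \cite{KP} and Lemma~\ref{lem:hopf} below, their theorem gives another route to the conjecture itself, though with relators that are commutators only for formal reasons. The second homology for two points was studied by van der Holst, Norine and Thomas \cite{HNT}, and one of their theorems is used in the proof of Theorem~\ref{thm:count}. The method of adding one edge at a time was used for the homology of two points in \cite{FH}. Other presentations and decompositions of graph braid groups appear in \cite{FS,AM,Be}.

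In \S\ref{s:two} we set up a cube complex and use cocycles on it to obstruct commutator presentations. In \S\ref{s:three} we find a good order in which to add the edges of a graph. In \S\ref{s:four} we follow a presentation through these additions and prove Theorems~\ref{thm:surfaces} and~\ref{thm:SCR}. Theorem~\ref{thm:count} is proved in \S\ref{s:five}.

\section{Tori and commutator relators}\label{s:two}

\subsection{Hopf's formula}
For a group $G$, let $T\subset H_2(G)$ be generated by the images of $H_2(\Z^2)$ under all homomorphisms $\Z^2\to G$. Write $G=F/R$ with $F$ free, and let $R_0$ be generated by the commutators $[a,b]$, $a,b\in F$, that lie in $R$. Then $R_0$ is normal and contains $[F,R]$, so $N=R/R_0$ is abelian and $F$ acts trivially on it. Hopf's isomorphism $H_2(G)\cong(R\cap[F,F])/[F,R]$ carries $T$ to $R_0/[F,R]$; compare \cite{Mo}. Since subgroups of $H_1(F)$ are free,
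\begin{equation}\label{eq:N}
N\cong H_2(G)/T\ \oplus\ \ker\bigl(H_1(F)\to H_1(G)\bigr).
\end{equation}

\begin{lem}\label{lem:hopf}
In any presentation $G=F/R$, the relators that are not commutators generate $N$. Conversely, suppose that $G$ is finitely presented, $F$ has finite rank and $r_1,\dots,r_k\in R$ generate $N$. Then $R$ is normally generated by the $r_i$ and finitely many commutators.
\end{lem}
\begin{proof}
The first statement is clear. For the second, $R$ is generated by the $r_i$ and the commutators that it contains. It is also the normal closure of a finite set, so finitely many of these suffice.
\end{proof}

\subsection{A cube complex and its standard surfaces}\label{ss:model}
For each vertex $w$ of $\Gamma$, choose a tree $S_w$ whose vertices are the half-edges at $w$. An edge $\alpha$ of $S_w$, with a fixed orientation, is a {\em move at $w$}. It leads from an edge $\alpha^-$ of $\Gamma$ to an edge $\alpha^+$. Identifying the two halves of each edge turns $\bigsqcup S_w$ into a graph $L\simeq\Gamma$. The vertices of $L$ are the edges of $\Gamma$, and its edges are the moves.

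Let $X_n=X_n\Gamma$ be the cube complex with one $k$-cube for each commutative word $\alpha_1\cdots\alpha_km$, where the $\alpha_i$ are moves at distinct vertices and $m$ is a monomial of degree $n-k$ in the edges of $\Gamma$. Faces are obtained by replacing $\alpha_i$ with $\alpha_i^\pm$. We think of the factors as particles.

With the cone on the half-edges in place of each $S_w$, this is \'Swi\k{a}tkowski's deformation retract of the configuration space \cite{Sw}. The construction respects homotopy equivalences of the trees relative to the half-edges, so $X_n$ is a $K(B_n\Gamma,1)$ for any choice of trees. Vertices of degree two do no harm: contracting the move at such a vertex, between two distinct edges, gives a map of complexes whose point inverses are intervals or points. The cellular chains of $X_n$ form the reduced complex of \cite{ADK}.

The {\em support} of a path or subcomplex is the set of vertices at which its moves take place. If $a$ in $X_k$ and $b$ in $X_l$ have disjoint supports, multiplication of words defines $a\times b$ in $X_{k+l}$. For moves $\alpha,\beta$ at the same vertex, the word $\alpha\beta$ is not a square, but its would-be boundary is a loop in $X_2$,
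$$\langle\alpha,\beta\rangle=(\alpha\beta^-)(\alpha^+\beta)(\alpha\beta^+)^{-1}(\alpha^-\beta)^{-1}.$$
Its products with monomials are called {\em star loops}.

The {\em standard surfaces} in $X_n$ are the following maps, multiplied by any monomial of the right degree and taken up to homotopy.

\smallskip
{\em Product tori.} These are the maps $a\times b$, where $a$ and $b$ are loops with disjoint supports. After subdividing the edges that join the two supports, they are spanned by braids on disjoint subgraphs.

\smallskip
{\em Theta surfaces.} Let $\Theta_4$ have vertices $u,v$ and edges $x_0,\dots,x_3$. For $i=1,2,3$, take moves $\alpha_i$ at $u$ and $\beta_i$ at $v$ from $x_0$ to $x_i$. The twelve squares
$$\alpha_i\beta_jx_k,\quad \alpha_i\beta_jx_0\qquad(\{i,j,k\}=\{1,2,3\})$$
have $24$ edges and $8$ vertices, and each vertex link is a hexagon. They form a closed orientable surface of genus $3$ with fundamental cycle
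\begin{equation}\label{eq:theta}
\sum\operatorname{sgn}(ijk)\,\alpha_i\beta_j(x_k-x_0).
\end{equation}
This cycle generates $H_2(B_3\Theta_4)$; see \cite{AK}. Given four internally disjoint arcs from $u$ to $v$ in $\Gamma$, we map the surface to $X_3\Gamma$ as follows. Send $x_i$ to the first edge of the $i$-th arc and $\alpha_i$ to the corresponding path in $S_u$. Send $\beta_i$ to the path in $L$ that follows the $0$-th arc, crosses $S_v$, and returns along the $i$-th arc.

\smallskip
{\em Kuratowski surfaces.} Let $K$ be $K_{3,3}$ or $K_5$. The unordered pairs of disjoint closed cells of $K$ form a closed surface $UD_2K$, non-orientable of genus $5$ or $7$ \cite{Ab}. Suppose that $K$ is a minor of $\Gamma$, with disjoint connected branch sets $\Gamma_k$ for the vertices $k$ of $K$. Send $k$ to an edge of $\Gamma$ meeting $\Gamma_k$. Send each edge $kl$ to a path in $L$ that is supported in $\Gamma_k\cup\Gamma_l$ and passes through the edge representing $kl$. Disjoint cells receive disjoint supports, so we obtain a map $UD_2K\to X_2\Gamma$.

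\smallskip
These are the surfaces that define toric, theta and Kuratowski relators. Changing the trees or subdividing an edge takes standard surfaces to standard surfaces of the same type.

\subsection{The obstruction from $\Theta_4$}

\begin{lem}\label{lem:Phi}
There is a homomorphism $\Phi$ from $H_2(X_n)$ to a rational vector space such that $\Phi(T)=0$ and the values of $\Phi$ on theta surfaces span a subspace of dimension $\theta_n(\Gamma)$.
\end{lem}
\begin{proof}
We may assume $n\ge3$. Fix distinct vertices $u,v$, and let $V$ be the rational vector space with basis the bridges of $\{u,v\}$. For a monomial $m$, let $\ell(m)\in V$ be the sum of the bridges containing its factors. For a move put $\ell(\alpha)=\ell(\alpha^+)-\ell(\alpha^-)$, which is zero unless $\alpha$ is at $u$ or $v$. Define a cochain by
$$\Phi_{uv}(\alpha\beta m)=\ell(\alpha)\wedge\ell(\beta)\wedge\ell(m)\in\Lambda^3V$$
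if $\alpha$ is at $u$ and $\beta$ is at $v$, and by zero on all other squares.

Let $F_u,F_v$ be the free groups on the moves at $u$ and at $v$. Consider the covering of the product of the two corresponding roses that has vertex set $V$, and in which a move $\alpha$ translates by $\ell(\alpha)$. Then $X_n$ maps to this covering by $m\mapsto\ell(m)$, collapsing all other moves. The cochain $\Phi_{uv}$ is pulled back from the cochain whose value on the $(\alpha,\beta)$-square with initial corner $z$ is
$$\ell(\alpha)\wedge\ell(\beta)\wedge\bigl(z-\ell(\alpha^-)-\ell(\beta^-)\bigr).$$
The covering has dimension at most two, so $\Phi_{uv}$ is a cocycle.

Each component of the covering is aspherical, with fundamental group
$$\{(a,b)\in F_u\times F_v:\ell(a)+\ell(b)=0\}.$$
Two commuting elements of this group have the form $(a^i,b^j)$ and $(a^k,b^l)$. If $il=jk$, they generate a cyclic group and their torus is null-homologous. Otherwise $\ell(a)=\ell(b)=0$, and their torus is homologous to a multiple of $a\times b$. On $a\times b$ the third wedge factor is a function of the position along $a$ plus a function of the position along $b$. Since $\ell(a)=\ell(b)=0$, the total value is zero. Hence $\Phi_{uv}(T)=0$.

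Consider a theta surface with branch vertices $u,v$ whose arcs lie in bridges $y_0,\dots,y_3$. By \eqref{eq:theta}, the value of $\Phi_{uv}$ on it is
$$\pm6\,(y_1-y_0)\wedge(y_2-y_0)\wedge(y_3-y_0).$$
These values span a space of dimension $\binom{\mu(u,v)-1}3$. A copy of $\Theta_4$ with a different pair of branch vertices meets at most two bridges of $\{u,v\}$. The vectors $\ell$ of its passages through $u$ and $v$ are then proportional, and $\Phi_{uv}$ vanishes on its surface. Take $\Phi=\bigoplus\Phi_{uv}$.
\end{proof}

\section{Admissible ears}\label{s:three}

Let $\Gamma'=\Gamma\cup f$, where $f$ is a new edge joining distinct vertices $u,v$ of $\Gamma$. A {\em barrier} is a decomposition $\Gamma=\Gamma_u\cup\Gamma_v$ into subgraphs of a subdivision such that
\begin{itemize}
\item $u\in\Gamma_u$, $v\in\Gamma_v$, and $\Gamma_u\cap\Gamma_v$ consists of two points $a,b\notin\{u,v\}$;
\item $a$ is joined to $b$ by a path in $\Gamma_u-u$ and by a path in $\Gamma_v-v$.
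\end{itemize}
We call $f$ an {\em admissible ear} if $u$ and $v$ lie on a common cycle of $\Gamma$ and there is no barrier.

\begin{lem}\label{lem:theta}
Let $n\ge3$. Adding a pendant edge or a loop does not change $\theta_n$. Adding an admissible ear increases it by $\binom{\mu-1}2$, where $\mu=\mu(u,v)$ is computed in $\Gamma$.
\end{lem}
\begin{proof}
The first statement is clear. An ear raises $\mu(u,v)$ by one, which contributes $\binom\mu3-\binom{\mu-1}3$. For a pair $\{u,b\}$ with $b\ne v$, the ear joins the bridge containing $v$. That bridge already has $u$ in its closure, because some $u$--$v$ path avoids $b$, so nothing changes. The same holds for pairs $\{v,b\}$.

A pair $\{a,b\}$ disjoint from $\{u,v\}$ is affected only if $u$ and $v$ lie in different bridges. These two bridges are then full, and they merge. If there were two more full bridges, putting one on each side would give a barrier. Hence $\mu(a,b)\le3$, and the pair contributes zero before and after.
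\end{proof}

\begin{lem}\label{lem:exist}
A graph $\Gamma'$ with at least two edges and no vertex of degree two has the form $\Gamma\cup f$, where $f$ is a pendant edge, a loop or an admissible ear.
\end{lem}
\begin{proof}
Assume that there are no pendant edges or loops, and let $B$ be an end block. If $B$ contains a cut vertex of $\Gamma'$ that has degree two in $B$, suppress it and call the resulting edge $e$. Otherwise let $e$ be any edge of $B$. Now $B$ is 2-connected, loopless and of minimum degree at least three. It suffices to find an edge $f\ne e$ that is an admissible ear for $B-f$, since a barrier in $\Gamma'-f$ would restrict to one in $B-f$.

Suppose that $B$ has parallel edges $f,f'$ with ends $u,v$, where $f\neq e$. Then $u,v$ lie on a cycle of $B-f$. A barrier would have exactly one of $a,b$ in $f'$, and every $a$--$b$ path would pass through $u$ or $v$. This is impossible, so $f$ is admissible.

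Now let $B$ be simple. If it is 3-connected, put $\Delta=B$ and $st=e$. Otherwise choose a pair $\{s,t\}$ and one of its bridges that contains a vertex and does not contain $e$, with as few vertices as possible. Let $\Delta$ be the closure of this bridge together with a new edge $st$. Then $\Delta$ is simple, and it is 3-connected because a 2-cut of $\Delta$ would yield a smaller bridge. In both cases $B$ is obtained from $\Delta$ by replacing the edge $st$ with a graph $P\supset e$.

If $\Delta=K_4$, let $f$ be an edge adjacent to $st$. Otherwise we claim that for some edge $f\ne st$, the graph $\Delta-f$ is a subdivision of a simple 3-connected graph. We follow Barnette and Gr\"unbaum \cite{BG}. Take a copy of $\Theta_3$ containing $st$. Two of its arcs have interior vertices, so 3-connectivity lets us enlarge it to a subdivided $K_4$.

Suppose now that $H\subsetneq\Delta$ contains $st$ and is a subdivision of a simple 3-connected graph. An $H$-path is a path that meets $H$ only in its ends. If a subdivided edge of $H$ has an interior vertex, then an $H$-path joins its interior to a point off that edge, and we add this path. Otherwise there is an $H$-path whose ends $y,z$ are not the pair $s,t$. Indeed, take a missing edge if $H$ is spanning, and use three paths from an outside vertex to $H$ if it is not. If $y,z$ are non-adjacent in $H$, add the path. If they are adjacent, replace the edge $yz$ by the path and return to the first case.

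Each addition produces a subdivision of a simple 3-connected graph that contains $st$ and has larger first Betti number. So we eventually reach $\Delta$. The last path added is a single edge $f\ne st$, because $\Delta$ has minimum degree at least three. This proves the claim.

Let $f=uv$. The graphs $\Delta-f$ and $B-f$ are 2-connected. Whenever two points separate $\Delta-f$ into two sides, one side is an arc, so $\Delta-f$ has no barrier. Moreover $\{s,t\}$ does not separate $u$ from $v$ in $\Delta-f$. For $K_4$ this holds because $f$ meets $\{s,t\}$. In the other case the pair would have at least three bridges, which is impossible.

Suppose that $B-f$ has a barrier with points $a,b$. If neither point is in $P-\{s,t\}$, then $\{a,b\}\ne\{s,t\}$ and $P$ lies on one side. Replacing $P$ by $st$ gives a barrier in $\Delta-f$. So let $a\in P-\{s,t\}$. Then $b\notin P$, since $\Delta-f$ remains connected after deleting the edge $st$ and at most one of $s,t$. A cycle through $u$ and $v$ changes sides only at $a$ and $b$, so $s$ and $t$ are on opposite sides. Replacing $P$ by the edge $st$, with $a$ as its midpoint, again gives a barrier in $\Delta-f$. Hence $f$ is admissible.
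\end{proof}

Let $f=uv$ be an admissible ear. A cycle $c\subset\Gamma-\{u,v\}$ is {\em good} if one of the following holds:
\begin{itemize}
\item[(G1)] some $u$--$v$ path in $\Gamma$ is disjoint from $c$;
\item[(G2)] $\Gamma'$ has a $K_{3,3}$ or $K_5$ minor in which $f$ represents an edge and $c$ represents the cycle complementary to that edge.
\end{itemize}
The next proof adapts Tutte's rerouting argument for peripheral cycles \cite{Tu}.

\begin{lem}\label{lem:good}
The good cycles normally generate the fundamental group of each component of $\Gamma-\{u,v\}$.
\end{lem}
\begin{proof}
Attach discs along the good cycles. We show that every cycle $c\subset\Gamma-\{u,v\}$ becomes null-homotopic. Let $C_u$ and $C_v$ be the components of $\Gamma-c$ containing $u$ and $v$. We use downward induction on the number of vertices in $C_u$.

If $C_u=C_v$, then (G1) holds. Otherwise each of $C_u,C_v$ is attached to $c$ in at least two vertices, because $u,v$ lie on a common cycle. If two attachments of $C_u$ alternate on $c$ with two attachments of $C_v$, then (G2) holds with $K_{3,3}$. If they have three common attachments, it holds with $K_5$. In the remaining case, all attachments of $C_v$ lie on a closed arc $\sigma\subset c$ between consecutive attachments $a,b$ of $C_u$.

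Some component of $\Gamma-c$ is attached both to the interior of $\sigma$ and to $c-\sigma$. Otherwise $\sigma$, $C_v$ and the components attached to the interior of $\sigma$ would form one side of a barrier. This component is neither $C_u$ nor $C_v$. A path through it from the interior of $\sigma$ to $c-\sigma$ divides $c$ into two cycles that avoid $C_u$ and $v$. One of them misses $a$ and the other misses $b$. For each of them the component of $u$ has gained a vertex. So both are null-homotopic, and hence so is $c$.
\end{proof}

\section{Tietze transformations}\label{s:four}

Call a finite presentation of $\pi_1X_n$ {\em standard} if all of its relators are toric, theta or Kuratowski. We show how to keep a presentation standard when an edge $f$ is added. Put $X=X_n\Gamma$ and $X'=X_n\Gamma'$. Moves of $\Gamma$ are called {\em old}.

Suppose that a 2-cell is attached to a connected complex $Y$. We say that a standard surface {\em carries} its relation if the surface maps the complement of an open disc into $Y$, with the boundary circle going to the attaching loop. That complement has a free basis in which the boundary is the standard surface word. So the new relation can be written as a relator of the corresponding type.

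We shall also attach products $\eta\times Y^\circ$ along their two ends, where $\eta$ is a path and $Y^\circ$ is connected. This adds one generator. For each $g$ in a generating set of $\pi_1Y^\circ$ it adds one relation, given by the cylinder $\eta\times g$. Suppose that $g=\delta g_0\delta^{-1}$ for a path $\delta$, and that a standard surface consists of $\eta\times g_0$ and a piece in $Y$. Cutting the cylinder lengthwise and inserting the strip $\eta\times\delta$ twice gives a homotopic surface that carries the relation for $g$. Thus {\em it suffices to find such surfaces for a family of loops $g_0$ that normally generate $\pi_1Y^\circ$}. Indeed, finitely many conjugates of them then generate.

\subsection{Pendant edges and loops}

\begin{pro}\label{pro:pendant}
If $f$ is a pendant edge or a loop, then a presentation of $\pi_1X'$ is obtained from one of $\pi_1X$ by adding generators and toric relators.
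\end{pro}
\begin{proof}
Let $f$ be attached at $u$, and let $e_u$ be an edge of $\Gamma$ at $u$. Enlarge $S_u$ by a move $p$ from $e_u$ to $f$. If $f$ is a loop, add a second move $p'$ from $e_u$ to its other half-edge. Let $X^u_k\subset X_k\Gamma$ consist of the cells with no move at $u$.

Let $Y$ be the union of $X$ and the cells of $X'$ with no move at $u$ other than $p$. Pairing $f^jc$ with $f^{j-1}pc$, for $c$ in $X^u_{n-j}$, collapses $Y$ onto $X$. We obtain $X'$ from $Y$ by attaching, in order of increasing $j$, the products
$$\alpha f^j\times X^u_{n-1-j}\quad(\alpha\text{ an old move at }u,\ j\ge1),\qquad p'f^j\times X^u_{n-1-j}\quad(j\ge0).$$
For a loop $g$ in $X^u_{n-1-j}$, the two kinds of cylinder lie in the product tori $\langle p,\alpha\rangle f^{j-1}\times g$ and $(p'p^{-1})f^j\times g$. In each case the rest of the torus has already been attached.
\end{proof}

\subsection{Ears}

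\begin{pro}\label{pro:ear}
Let $f=uv$ be an admissible ear, and let $\mu=\mu(u,v)$ in $\Gamma$. If $\pi_1X$ has a standard presentation, then so does $\pi_1X'$. The number of theta relators increases by $\binom{\mu-1}2$ if $n\ge3$, and is unchanged if $n=2$.
\end{pro}
\begin{proof}
Fix a full bridge $x_0$ of $\{u,v\}$ in $\Gamma$. In each bridge $x$ adjacent to $u$, choose a half-edge $u_x$ at $u$. Let $S_u$ consist of {\em outer} moves $\alpha_x$ from $u_{x_0}$ to $u_x$, for $x\ne x_0$, and {\em inner} moves from each $u_x$ to the other half-edges at $u$ in $x$. Choose $S_v$ in the same way, with half-edges $v_x$ and outer moves $\beta_x$.

Let $e_u,e_v$ be the edges of $u_{x_0},v_{x_0}$. For $\Gamma'$, add moves $p$ from $u_{x_0}$ and $q$ from $v_{x_0}$ into $f$. Then $\eta=pq^{-1}$ is a path from $e_u$ through $f$ to $e_v$. Below, $\alpha$ and $\beta$ always denote old moves at $u$ and $v$ respectively.

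Let $X^\circ_k\subset X_k\Gamma$ consist of the cells with no move at $u$ or $v$. The graph $X^\circ_1$ is homotopy equivalent to $\Gamma-\{u,v\}$. The components of $X^\circ_k$ correspond to the monomials of degree $k$ in the bridges.

\smallskip
{\em Step 1: a collapse.} Let $Y\subset X'$ be the subcomplex obtained by deleting the cells $f^j\alpha\beta c$ with $j\ge1$. Here and below $c$ is a cell of some $X_k^\circ$. The {\em level} of a cell is its number of factors $f$, $p$ and $q$. Working down from the top level, at level $j$ collapse the pairs
$$(f^j\alpha c,\ f^{j-1}q\alpha c),\qquad(f^j\beta c,\ f^{j-1}p\beta c),$$
and then, if $j\ge2$, the pairs
$$(f^{j-1}pc,\ f^{j-2}pqc),\qquad(f^jc,\ f^{j-1}qc).$$
Within each family, take $c$ in order of decreasing dimension. The first cell of each pair is then a free face of the second. What remains is
$$X\ \cup\ (\eta\times X^\circ_{n-1}).$$
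So $\pi_1Y$ is obtained from $\pi_1X$ by adding cylinder relations and one generator $t_W$ for each monomial $W$ of degree $n-1$ in the bridges.

\smallskip
{\em Step 2: the cylinders.} For a cycle $\gamma$ of $\Gamma-\{u,v\}$, let $\tilde\gamma$ be a loop in $X_1^\circ$ that represents it and is supported on its vertices. We claim that the fundamental group of each component of $X^\circ_{n-1}$ is normally generated by star loops and loops $\tilde\gamma m$ with $\gamma$ good.

To see this, choose a base point at which all particles in the same bridge occupy the same edge, and label the particles along a given loop. Modulo star loops, steps made by different particles commute. So the loop becomes a product of closed paths of single particles. The claim now follows from Lemma~\ref{lem:good}.

Let $g_0$ be a star loop, or a loop $\tilde\gamma m$ with $\gamma$ satisfying (G1). Some $u$--$v$ path in $\Gamma$ avoids the support of $g_0$. For a star loop this holds because $u,v$ lie on a common cycle. The path gives a path $\zeta$ of old moves from $e_v$ to $e_u$. The product torus $(\eta\zeta)\times g_0$ consists of $\eta\times g_0$ and a piece in $X$.

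If $\gamma$ satisfies (G2), form a Kuratowski surface of the minor so that the edge represented by $f$ maps to $\eta$ and all other edges map to paths of old moves. Its product with $m$ consists of $\eta\times\tilde\gamma m$ and a piece in $X$. Thus all cylinder relations are carried by product tori and Kuratowski surfaces.

\smallskip
{\em Step 3: the deleted cells.} They form blocks, each the product of a square $f^j\alpha\beta$ with a component of $X^\circ_{n-2-j}$. A block is attached to $Y$ along the boundary of the square times the component. It therefore imposes a single relation, the boundary of any one of its squares $f^j\alpha\beta m$. We attach the blocks in the following order.

(a) Let $j=1$ and let $\alpha$ be inner. Close up $\alpha$ to a loop $a$ by a path in $X_1^\circ$. The support of $a$ avoids $v$. The only square of the torus $a\times\langle q,\beta\rangle m$ outside $Y$ is $f\alpha\beta m$, so this torus carries the relation. The case where $\beta$ is inner is symmetric.

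(b) Let $j=1$, $\alpha=\alpha_x$ and $\beta=\beta_y$. Denote the block by $(x,y;W)$, where $W$ is $xy$ times the monomial in the bridges determined by $m$. The {\em height} of $W$ is its number of factors other than $x_0$. We treat the monomials $W$ in order of increasing height. For each $W$ that occurs, we first attach one block $(x,y;W)$, called its {\em pivot}.

The collapse in Step 1 pushes two opposite sides of the square $f\alpha_x\beta_ym$ into $X$ along $q$, and the other two along $p$. The resulting loop crosses $\eta\times X_{n-1}^\circ$ once at each of the four corners $\alpha_x^\pm\beta_y^\pm m$. One corner lies in the component $W$, and the other three lie in components of smaller height. So the pivot relation expresses $t_W$ as a word in the generators of $\pi_1X$ and generators $t_{W'}$ of smaller height.

Next suppose that $(x,y;W)$ and $(x',y;W)$ are distinct blocks and that $xx'y$ divides $W$. For a suitable monomial $m'$, the torus
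$$\langle\alpha_x,\alpha_{x'}\rangle\times\langle q,\beta_y\rangle m'$$
has four squares outside $Y$. One lies in each of these two blocks, and two lie in blocks of smaller height. Once either block is attached, this torus carries the relation of the other. The same holds with the roles of $u$ and $v$ exchanged.

We determine which blocks are reached from the pivot in this way. List the factors of $W$ other than $x_0$, with repetition. A block is given by an ordered pair of distinct positions in the list, the first adjacent to $u$ and the second adjacent to $v$. We may change one position at a time. If some factor is adjacent only to $u$, every pair can be changed to have that factor first, and the second position can then be changed freely. So all blocks are reached. The same is true if some factor is adjacent only to $v$, or if there are at least three factors and all are full. The only exceptions are therefore the $\binom{\mu-1}2$ monomials
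$$W=x_0^{n-3}xy,\qquad x_0,x,y\text{ distinct full bridges},$$
which exist when $n\ge3$. Each has exactly two blocks, $(x,y;W)$ and $(y,x;W)$.

For such a $W$, take arcs from $u$ to $v$ through $x_0,x,y$ that begin and end with the chosen half-edges. Number them $0,1,2$, and let $f$ be the arc numbered $3$. Multiply their theta surface by $e_u^{n-3}$. A square of this surface lies outside $Y$ only if it has old moves at both $u$ and $v$ and has a factor $f$. There are two such squares, coming from the terms $(i,j,k)=(1,2,3)$ and $(2,1,3)$ of \eqref{eq:theta}, and they lie one in each block. So the theta surface carries the relation of the block that is not the pivot.

(c) Let $j\ge2$, and proceed in order of increasing $j$. The torus
$$\langle p,\alpha\rangle\times\langle q,\beta\rangle f^{j-2}m$$
contains $f^j\alpha\beta m$ once. Its other squares lie in $Y$ or in blocks with smaller $j$, so it carries the relation.

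\smallskip
Finally, use each pivot relation to eliminate its generator $t_W$. This is possible because of the ordering by height. Substituting words for generators preserves the form of a toric, theta or Kuratowski relator, so the resulting presentation is standard.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:surfaces} and~\ref{thm:SCR}}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
We use induction on the number of edges. For one edge, $X_n$ is a point or a circle. Otherwise we may suppress vertices of degree two and apply Lemma~\ref{lem:exist}. Propositions~\ref{pro:pendant} and~\ref{pro:ear} give a standard presentation, and it has $\theta_n(\Gamma)$ theta relators by Lemma~\ref{lem:theta}. A planar graph has no $K_{3,3}$ or $K_5$ minor, and hence no Kuratowski relator. In every relator, each generator has even exponent sum. So the number of generators is $\dim H_1(B_n\Gamma;\Z_2)$.
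\end{proof}

We use the following part of the computation of Ko and Park \cite[Theorem 3.16]{KP}.

\begin{pro}\label{pro:H1}
The torsion subgroup of $H_1(B_n\Gamma)$ is $\Z_2^{\,t}$, where $t=t(\Gamma)$ does not depend on $n\ge2$, and $t=0$ if and only if $\Gamma$ is planar. If $\Gamma$ is simple, 3-connected and non-planar, then $H_1(B_n\Gamma)\cong H_1(\Gamma)\oplus\Z_2$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:SCR}]
The stated condition says that $\Gamma$ is planar and $\theta_n(\Gamma)=0$. It is sufficient by Theorem~\ref{thm:surfaces}. Conversely, a presentation by commutators has $N=0$ by Lemma~\ref{lem:hopf}. By \eqref{eq:N}, the group $H_1(B_n\Gamma)$ is then free and $H_2(B_n\Gamma)=T$. So $\Gamma$ is planar by Proposition~\ref{pro:H1}, and $\theta_n(\Gamma)=0$ by Lemma~\ref{lem:Phi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{s:five}

By \eqref{eq:N} we have to compute $H_2(X_n)/T$. We first reduce this to the case of two particles.

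\subsection{Reduction to two particles}
Let $U_w$ be the free abelian group on the moves at $w$. Equivalently, it is the group of integer functions with sum zero on the half-edges at $w$. The group $A=H_1(\Gamma)=H_1(L)$ is a direct summand of $C_1(L)=\bigoplus U_w$. The projections $A\to U_w$ induce a map
$$r:\Lambda^2A\longrightarrow P(\Gamma)=\bigoplus_w\Lambda^2U_w.$$
Put $Z(\Gamma)=\ker r$. Let $D(\Gamma)\subset Z(\Gamma)$ be spanned by the elements $\gamma\wedge\gamma'$, where $\gamma,\gamma'$ are disjoint cycles, and put $Q(\Gamma)=Z(\Gamma)/D(\Gamma)$. The same definitions with coefficients in $\Z_2$ give $Z(\Gamma;\Z_2)$ and $Q(\Gamma;\Z_2)$.

Adding up the moves of a braid defines a homomorphism $B_n\Gamma\to A$, and hence a map $\rho:H_2(X_n)\to\Lambda^2A$. On chains it is given by $\alpha\beta m\mapsto\alpha\wedge\beta$. So $\rho$ takes values in $Z(\Gamma)$, kills theta surfaces, and is unchanged by multiplication by an edge.

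For $n=2$, the map $\rho$ is an isomorphism onto $Z(\Gamma)$, with either choice of coefficients. Indeed, the 2-chains of $X_2$ form the sum of the subgroups $U_w\wedge U_{w'}$, $w\ne w'$, of $\Lambda^2C_1(L)$. Their boundary is given by the Koszul differential $\Lambda^2C_1(L)\to C_0(L)\otimes C_1(L)$, whose kernel is $\Lambda^2A$.

\begin{lem}\label{lem:rhoT}
We have $\rho(T)=D(\Gamma)$.
\end{lem}
\begin{proof}
Each generator of $D(\Gamma)$ comes from a product torus. Conversely, any torus maps to an element $z\wedge z'\in Z(\Gamma)$ with $z,z'\in A$. The flows $z,z'$ are then proportional at each vertex. So the ratio $(z(e):z'(e))$ is constant on each component of the union of their supports. Hence $z=\sum a_iz_i$ and $z'=\sum b_iz_i$ for integral 1-cycles $z_i$ on disjoint subgraphs, and $z\wedge z'\in D(\Gamma)$.
\end{proof}

Let $J\subset H_2(X_n)$ be spanned by the $\theta_n(\Gamma)$ theta surfaces used in the proof of Theorem~\ref{thm:surfaces}.

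\begin{pro}\label{pro:reduce}
The map $\rho$ induces an isomorphism $H_2(X_n)/(T+J)\to Q(\Gamma)$.
\end{pro}
\begin{proof}
By the preceding remarks and Lemma~\ref{lem:rhoT}, the statement is equivalent to
\begin{equation}\label{eq:reduce}
H_2(X_n)=e^{n-2}H_2(X_2)+T+J
\end{equation}
for one edge $e$, and then it holds for every edge. We follow the induction of \S\ref{s:four} and keep its notation, with $e$ an edge of $\Gamma$. For a pendant edge or a loop, every new cylinder is completed to a torus by earlier cells. So $H_2(X')$ is generated by the image of $H_2(X)$ and tori, and \eqref{eq:reduce} persists.

Let $f$ be an admissible ear, and let $\xi\in H_2(X')$. The group $H_2(X',Y)$ is generated by one square from each block. Subtracting the surfaces of Step~3 in reverse order, we may assume that the image of $\xi$ in this group is a combination of pivots. The boundaries of the pivots are linearly independent in $H_1(Y,X)$, which is free on the $t_W$. So this image is zero.

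The image of $\xi$ in $H_2(X',X)$ therefore comes from $H_2(Y,X)\cong H_1(X^\circ_{n-1})$. By Step~2, after subtracting further tori, it is a combination of cylinders $\eta\times\tilde\gamma m$.

Let $\lambda$ be an old move. We compare the cylinders for $m=\lambda^-m'$ and $m=\lambda^+m'$. If $\lambda$ is not at $u$ or $v$, the loops $\tilde\gamma\lambda^\pm m'$ differ in $H_1(X^\circ_{n-1})$ by star loops. If $\lambda$ is at $u$ or $v$, then the loop
$$(\eta\lambda^-)(e_v\lambda)(\eta\lambda^+)^{-1}(e_u\lambda)^{-1}$$
is supported in $\{u,v\}$. Its product with $\tilde\gamma m'$ is a torus that equals, modulo $X$, the difference of the two cylinders. In both cases the cylinders agree modulo tori. Since $L$ is connected, we may therefore take $m=e^{n-2}$ throughout.

The image of $\xi$ is now $e^{n-2}\xi_2$ for some $\xi_2\in H_2(X_2\Gamma',X_2\Gamma)$, and $e^{n-2}\partial\xi_2=0$ in $H_1(X)$. Multiplication by $e$ is injective on homology. Indeed, the differential of $\bigoplus_kC_*(X_k\Gamma)$ involves only differences of edges, so this complex is the tensor product of a subcomplex with $\Z[e]$. Thus $\partial\xi_2=0$, and $\xi_2$ lifts to some $\xi_2'\in H_2(X_2\Gamma')$. The class $\xi-e^{n-2}\xi_2'$ comes from $H_2(X)$, and the induction hypothesis gives \eqref{eq:reduce} for $\Gamma'$.
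\end{proof}

\subsection{Splitting}
For separations of order at most two, the following argument is parallel to reductions in \cite{HNT}.

\begin{lem}\label{lem:split}
Suppose that $\Gamma$ splits into $\Gamma^1=\Gamma_1\cup\tau_2$ and $\Gamma^2=\tau_1\cup\Gamma_2$. Then there is an exact sequence
$$0\to Q(\Gamma^1)\oplus Q(\Gamma^2)\to Q(\Gamma)\to\Z,$$
and $Q(\Gamma;\Z_2)\cong Q(\Gamma^1;\Z_2)\oplus Q(\Gamma^2;\Z_2)$.
\end{lem}
\begin{proof}
We work with either ring of coefficients. Put $\tau=\tau_1\cup\tau_2$, $A_0=H_1(\tau)$ and $A_i=H_1(\Gamma_i)$ for $i=1,2$. Then $A=A_1\oplus A_0\oplus A_2$ and
$$\Lambda^2A=\bigl(\Lambda^2H_1(\Gamma^1)+\Lambda^2H_1(\Gamma^2)\bigr)\oplus(A_1\wedge A_2),$$
where the first two terms intersect in $\Lambda^2A_0$. Let $D_{12}\subset A_1\wedge A_2$ be spanned by the pairs of disjoint cycles with one cycle in each $\Gamma_i$.

We first show that
\begin{equation}\label{eq:D}
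D(\Gamma)=D(\Gamma^1)+D(\Gamma^2)+D_{12}.
\end{equation}
A cycle with edges on both sides contains two vertices of $\Omega$. So of two disjoint cycles, one, say $\gamma$, lies in a single $\Gamma_i$. Suppose that the other, $\gamma'$, has edges on both sides. Then its edges in the opposite side $\Gamma_j$ form one path. Replace this path by the path in $\tau_j$ with the same ends. This gives a cycle $\gamma''\subset\Gamma^i$ disjoint from $\gamma$, and $\gamma'-\gamma''$ is supported in $\Gamma_j-\gamma$. This proves \eqref{eq:D}.

For $x\in\Omega$, let $U_{x,i}\subset U_x$ consist of the functions supported in $\Gamma_i$. The map $r$ sends $A_1\wedge A_2$ into $\bigoplus_xU_{x,1}\wedge U_{x,2}$, which meets $P(\Gamma^1)+P(\Gamma^2)$ trivially. We claim that its kernel on $A_1\wedge A_2$ is $D_{12}$.

Since $\Gamma_1-\Omega$ is connected, we can write $A_1=H_1(\Gamma_1-\Omega)\oplus\bigoplus_xA_1^x$. Here $A_1^x$ is spanned by cycles that meet $\Omega$ only in $x$, and it maps isomorphically onto $U_{x,1}$. The kernel is therefore
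$$\bigl(H_1(\Gamma_1-\Omega)\wedge A_2\bigr)\oplus\bigoplus_x\bigl(A_1^x\wedge H_1(\Gamma_2-x)\bigr),$$
which lies in $D_{12}$. The reverse inclusion is clear.

It follows that every element of $Z(\Gamma)$ is congruent modulo $D_{12}$ to a sum $\omega_1+\omega_2$, with $\omega_i\in\Lambda^2H_1(\Gamma^i)$ and
$$r(\omega_1)=-r(\omega_2)\in P(\Gamma^1)\cap P(\Gamma^2)=P(\tau).$$
The class of $r(\omega_1)$ in $P(\tau)/r(\Lambda^2A_0)$ is well defined. It vanishes exactly when we can choose $\omega_i\in Z(\Gamma^i)$.

Now $\tau$ is a point, a circle or a copy of $\Theta_3$. In the first two cases $\Lambda^2A_0=P(\tau)=0$. In the third, $r$ maps a generator of $\Lambda^2A_0$ to $(\pm1,\pm1)$ in the rank two module $P(\tau)$. In every case $r$ is injective on $\Lambda^2A_0$, so $Z(\Gamma^1)\cap Z(\Gamma^2)=0$. Together with \eqref{eq:D}, this gives the exact sequence, with $P(\tau)/r(\Lambda^2A_0)$ as its last term.

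Over $\Z_2$, define $\varepsilon:P(\Gamma)\to\Z_2$ by $\varepsilon(a\wedge b)=\sum_ha(h)b(h)$ for $a,b\in U_w$, where $h$ runs over the half-edges at $w$. This is well defined because $\sum_ha(h)^2=\sum_ha(h)=0$. We have $\varepsilon\circ r=0$, since every edge has two halves. When $\tau\cong\Theta_3$, the restriction of $\varepsilon$ to $P(\tau)=\Z_2^2$ is the sum of the coordinates, whose kernel is $r(\Lambda^2A_0)$. So the class of $r(\omega_1)$ always vanishes modulo two.
\end{proof}

\begin{pro}\label{pro:Q}
The group $Q(\Gamma)$ is free abelian, and
$$\rank Q(\Gamma)+t(\Gamma)=\dim Q(\Gamma;\Z_2)=\kappa(\Gamma).$$
\end{pro}
\begin{proof}
We first check that splitting ends with graphs of types (K1)--(K3). It decreases the number of edges, so it ends. Let $\Gamma$ be non-planar with no vertex of degree two, and suppose that it cannot be split. The cases $|\Omega|=1,2$ show that $\Gamma$ is simple and 3-connected. If for some 3-vertex cut every component that it leaves is a single vertex, then $\Gamma$ has type (K2). Otherwise every such cut leaves a larger component, which we may use for $\Gamma_1$. As $\Gamma$ cannot be split, $\Gamma_2$ must be a tripod. So $\Gamma$ has type (K3).

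Since $X_2$ has dimension at most two, the universal coefficient theorem gives $\dim Z(\Gamma;\Z_2)=\rank Z(\Gamma)+t$. If $Q(\Gamma)$ is free, then $D(\Gamma)$ is a direct summand of $\Lambda^2A$, and the first equality follows. By Lemma~\ref{lem:split}, freeness passes from the pieces to $\Gamma$, and $\dim Q(\Gamma;\Z_2)$ is additive. It remains to consider the three types.

For (K1), Theorem~\ref{thm:surfaces} and \eqref{eq:N} give $H_2(X_2)=T$. So $Q=0$, and also $t=0$.

For (K2), there are no two disjoint cycles, so $Q=Z$ is free. Let $b$ be the first Betti number of $\Gamma$. Counting cells gives $\chi(X_2)=\binom{b-1}2-\sum_w\binom{\deg w-1}2$. By Proposition~\ref{pro:H1}, we have $t=1$ and
$$\rank Z=\binom b2-\sum_w\binom{\deg w-1}2.$$
For $K_{3,m}$ we have $b=2m-2$, and the right side equals $\binom{m-1}2-1$. Adding an edge within the part of size three increases both terms by the same amount. So $\rank Q+t=\binom{m-1}2$.

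For (K3), we again have $t=1$. Written in terms of pairs of edges, $Z(\Gamma)$ is the group of skew-symmetric 2-cycles of \cite{HNT}, and $D(\Gamma)$ is the subgroup spanned by cycle pairs. Van der Holst, Norine and Thomas prove that these two groups are equal when $\Gamma$ is {\em Kuratowski connected}. This means that there is no separation of order at most three in which the edges of each side meet at most three arcs of some subdivided $K_5$ or $K_{3,3}$ in $\Gamma$.

In an internally 4-connected graph, one side of any such separation has at most three edges. The other side then meets at least six arcs of every subdivided $K_5$ or $K_{3,3}$. So $\Gamma$ is Kuratowski connected, $Q=0$, and $\rank Q+t=1$.
\end{proof}

In particular, $\kappa(\Gamma)$ is independent of the sequence of splittings.

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $\kappa=\kappa(\Gamma)$ and $\theta=\theta_n(\Gamma)$. By Propositions~\ref{pro:reduce} and~\ref{pro:Q}, the map $H_2(X_n)/T\to Q(\Gamma)$ is onto a free abelian group of rank $\kappa-t$, and its kernel is generated by $\theta$ theta surfaces. This kernel contains all theta surfaces, so its rank is at least $\theta$ by Lemma~\ref{lem:Phi}. Hence $H_2(X_n)/T$ is free of rank $\kappa-t+\theta$, and the $\theta$ surfaces are part of a basis.

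Let $B_n\Gamma=F/R$ be any presentation. The rank of $F$ is at least
$$\dim H_1(B_n\Gamma;\Z_2)=\rank H_1(B_n\Gamma)+t.$$
So $N$ has rank at least $\kappa+\theta$ by \eqref{eq:N}. By Lemma~\ref{lem:hopf}, at least $\kappa+\theta$ of the relators are not commutators.

Now take the presentation of Theorem~\ref{thm:surfaces}. For it, $N$ is free of rank exactly $\kappa+\theta$, and the theta relators are part of a basis. The quotient $\overline N\cong\Z^\kappa$ of $N$ by the theta relators is generated by the Kuratowski relators. Choose $\kappa$ of these that form a basis of $\overline N/2\overline N$.

In a Kuratowski relator $w_1^2\cdots w_g^2$, we may replace $w_1$ by $w_1s$ for any $s\in R$. The result is again a Kuratowski relator, and its class in $N$ changes by $2s$. The map $GL_\kappa(\Z)\to GL_\kappa(\Z_2)$ is onto, so such changes turn the chosen relators into a basis of $\overline N$. Together with the theta relators, they then generate $N$. By Lemma~\ref{lem:hopf}, finitely many commutators complete them to a presentation of $B_n\Gamma$.
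\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A. Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{ADK} B. H. An, G. C. Drummond-Cole and B. Knudsen, \emph{Subdivisional spaces and graph braid groups}, Doc. Math. \textbf{24} (2019), 1513--1583.

\bibitem{AK} B. H. An and B. Knudsen, \emph{On the second homology of planar graph braid groups}, J. Topol. \textbf{15} (2022), 666--691.

\bibitem{AM} B. H. An and T. Maci\k{a}\.zek, \emph{Geometric presentations of braid groups for particles on a graph}, Comm. Math. Phys. \textbf{384} (2021), 1109--1140.

\bibitem{BG} D. Barnette and B. Gr\"unbaum, \emph{On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs}, The Many Facets of Graph Theory, Lecture Notes in Math. 110, Springer, 1969, 27--40.

\bibitem{Be} D. Berlyne, \emph{Graph of groups decompositions of graph braid groups}, arXiv:2209.03860.

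\bibitem{FH} M. Farber and E. Hanbury, \emph{Topology of configuration space of two particles on a graph, II}, Algebr. Geom. Topol. \textbf{10} (2010), 2203--2227.

\bibitem{FS} D. Farley and L. Sabalka, \emph{Presentations of graph braid groups}, Forum Math. \textbf{24} (2012), 827--859.

\bibitem{HNT} H. van der Holst, S. Norine and R. Thomas, \emph{On 2-cycles of graphs}, arXiv:1711.04232.

\bibitem{KKP} J. H. Kim, K. H. Ko and H. W. Park, \emph{Graph braid groups and right-angled Artin groups}, Trans. Amer. Math. Soc. \textbf{364} (2012), 309--360.

\bibitem{KLP} K. H. Ko, J. H. La and H. W. Park, \emph{Graph 4-braid groups and Massey products}, arXiv:1407.3723.

\bibitem{KP} K. H. Ko and H. W. Park, \emph{Characteristics of graph braid groups}, Discrete Comput. Geom. \textbf{48} (2012), 915--963.

\bibitem{Mo} P. Moravec, \emph{Unramified Brauer groups of finite and infinite groups}, Amer. J. Math. \textbf{134} (2012), 1679--1704.

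\bibitem{Sw} J. \'Swi\k{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. \textbf{89} (2001), 69--79.

\bibitem{Tu} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

\end{thebibliography}

\end{document}
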